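\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf Wei's $q$-supercongruences from a $q$-WZ pair\\
and Jackson's $_8\phi_7$ summation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Wei obtained two $q$-supercongruences, modulo $[n]\Phi_n(q)^4$ and
$[n]\Phi_n(q)^5$, which correspond to a formula of Long and
Ramakrishna. We give a short proof of both, with the full moduli,
in which no parameter is inserted into the sum. One telescoping
identity rewrites the sum so that every term is divisible by $[n]$.
For $n\equiv2\pmod 3$, the same identity leaves just two terms modulo
$\Phi_n(q)^6$, and no summation formula is needed. For
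$n\equiv1\pmod 3$, one application of Jackson's $_8\phi_7$ summation
completes the proof.

\section{Introduction}

Write $(x)_k=x(x+1)\cdots(x+k-1)$, and let $\Gamma_p$ be Morita's
$p$-adic Gamma function. Entry (D.2) in Van Hamme's list of
conjectures \cite{Hamme} asserts that, for primes $p\equiv1\pmod 6$,
\begin{equation}\label{eq:D2}
\sum_{k=0}^{(p-1)/3}(6k+1)\frac{(1/3)_k^6}{k!^6}\equiv
-p\Gamma_p(1/3)^9 \pmod{p^4}.
\end{equation}
Long and Ramakrishna \cite[Theorem 2]{LR} settled it in the sharper
form
\begin{equation}\label{eq:LR}
\sum_{k=0}^{p-1}(6k+1)\frac{(1/3)_k^6}{k!^6}\equiv
\begin{cases}
-p\Gamma_p(1/3)^9 \pmod{p^6}, &p\equiv1\pmod 6,\\[4pt]
-\frac{10}{27}p^4\Gamma_p(1/3)^9\pmod{p^6}, &p\equiv5\pmod 6.
\end{cases}
\end{equation}

Let $q$ be an indeterminate. We use the notation
\[
(x;q)_k=\prod_{i=0}^{k-1}(1-xq^i),\qquad
(x_1,\dots,x_s;q)_k=\prod_{i=1}^{s}(x_i;q)_k,
\]
and $[\ell]=(1-q^\ell)/(1-q)$ for every integer $\ell$. The $n$-th
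cyclotomic polynomial is $\Phi_n(q)$, so that $[n]$ is the product of
the $\Phi_d(q)$ with $d\mid n$ and $d>1$. Two rational functions are
congruent modulo a polynomial if that polynomial divides the
numerator of their difference in lowest terms. The $q$-analogue of
the sums above is
\[
S(M)=\sum_{k=0}^{M}[6k+1]\frac{(q;q^3)_k^6}{(q^3;q^3)_k^6}q^{3k}.
\]
Guo and Schlosser \cite[Theorem 2.3]{GS} showed that $S(n-1)$ is
divisible by $[n]$ when $n\equiv1\pmod3$, and by $[n]\Phi_n(q)$ when
$n\equiv2\pmod3$. Their conjectured parametric extensions were
confirmed by Ni and Wang \cite{NW}. Wei
\cite[Theorems 1.1 and 1.2]{Wei} then found the following two
refinements, which are the subject of this paper.

\begin{thm}[Wei]\label{thm-a}
Suppose that $n=3m+1$ with $m\geq0$, and let $M\in\{m,n-1\}$. Modulo
$[n]\Phi_n(q)^4$, one has
\[
S(M)\equiv[n]\frac{(q^2;q^3)_m^3}{(q^3;q^3)_m^3}
\bigg\{1+[n]^2(2-q^n)\sum_{j=1}^{m}
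\bigg(\frac{q^{3j-1}}{[3j-1]^2}-\frac{q^{3j}}{[3j]^2}\bigg)\bigg\}.
\]
\end{thm}

\begin{thm}[Wei]\label{thm-b}
Suppose that $n>0$ and $n\equiv2\pmod3$. Put $m=(2n-1)/3$, and let
$M\in\{m,n-1\}$. Modulo $[n]\Phi_n(q)^5$, one has
\[
S(M)\equiv5[2n]\frac{(q^2;q^3)_m^3}{(q^3;q^3)_m^3}.
\]
\end{thm}

Wei's proof uses the creative microscoping of Guo and Zudilin
\cite{GZ}. It inserts two parameters, glues specializations of
Jackson's summation together by the Chinese remainder theorem, and
removes the parameters by two limits, one of them through
L'H\^{o}pital's rule. The factors $[n]$ and $[n]\Phi_n(q)$ of the
parametric moduli are supplied by two results of Ni and Wang
\cite{NW}. Wei's later work on related multiple sums \cite{Wei2} also
relies on microscoping and the Chinese remainder theorem. We know of
no earlier proof of Theorems \ref{thm-a} and \ref{thm-b} by another
method.

The proof below needs no parameters, Chinese remainder theorem or
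limits, and it uses no earlier congruence for $S(M)$. It rests on one
$q$-WZ pair, which comes from the three-term identity \eqref{eq:XY}.
The only result quoted is Jackson's summation, used once for Theorem
\ref{thm-a}. Theorem \ref{thm-b} is proved from scratch, and its
constant $5$ appears as $1+4$, the contributions of two explicit
terms. The double-series congruences in Section 3 of \cite{Wei} are
not treated here.

Several of our tools have a history. WZ pairs \cite{WZ} were applied
to supercongruences by Zudilin \cite{Zu}, and to their $q$-analogues
by Guo \cite{Guo} and others. Closest in method is Valloud \cite{Va},
who proved \eqref{eq:D2} modulo $p^4$ with a different WZ pair and
noted that higher powers of $p$ eluded his approach. Perturbing a
truncated sum into a summable one is the technique of Long
\cite{Long} and of Long and Ramakrishna \cite{LR}, and Jackson's
summation is also the evaluation used in \cite{Wei}. Finally, the case
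$J=M+1$ of Proposition \ref{prop-a} is a special case of Bailey's
$_{10}\phi_9$ transformation \cite[Appendix (III.28)]{GR}, although we
do not use this fact.

Section 2 begins with the telescoping identity, continues with the
divisibility by $[n]$, and ends with the proofs of the two theorems.

\section{Proof of Theorems \ref{thm-a} and \ref{thm-b}}

For $k\geq0$, put
\[
u_k=\frac{(q;q^3)_k}{(q^3;q^3)_k},\qquad
v_k=\frac{(q^2;q^3)_k}{(q^4;q^3)_k},\qquad
P_k=\frac{(q^2;q^3)_k}{(q^3;q^3)_k}=[3k+1]u_kv_k.
\]
Then
\begin{equation}\label{eq:rec}
[3k+1]u_k=[3k+3]u_{k+1},\qquad [3k+2]v_k=[3k+4]v_{k+1}.
\end{equation}
For $j,k\geq0$, define
\begin{align*}
F(j,k)&=q^{3k}[3j+6k+1]\big([3j+1]\,u_{j+k}u_kv_j\big)^3,\\
G(j,k)&=q^{3j+1}[6j+3k+2]\big([3k]\,u_{j+k}u_kv_j\big)^3,\\
H(j,k)&=q^{3k}[3j-3k+1]\big([3j+3k+1]\,u_{j+k}u_kv_j\big)^3.
\end{align*}
Thus $F(0,k)$ is the summand of $S(M)$, and $G(j,0)=0$.

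\begin{prop}\label{prop-a}
For $M\geq0$ and $0\leq J\leq M+1$,
\begin{equation}\label{eq:main}
S(M)=\sum_{j=0}^{J-1}H(j,M-j)+\sum_{k=0}^{M-J}F(J,k).
\end{equation}
In particular, the choice $J=M+1$ gives
\begin{equation}\label{eq:full}
S(M)=\sum_{k=0}^{M}H(M-k,k).
\end{equation}
\end{prop}

\begin{proof}
Expanding both sides shows that
\begin{equation}\label{eq:XY}
X(1-X^2Y)(1-Y)^3-Y(1-XY^2)(1-X)^3=(X-Y)(1-XY)^3.
\end{equation}
With $X=q^x$ and $Y=q^y$, this reads
\[
q^x[2x+y][y]^3-q^y[x+2y][x]^3=q^x[y-x][x+y]^3.
\]
First take $(x,y)=(3k,3j+1)$ and multiply by $(u_{j+k}u_kv_j)^3$.
Then take $(x,y)=(3k+1,3j+2)$, multiply by
$q^{-1}(u_{j+k+1}u_kv_j)^3$, and use \eqref{eq:rec}. The two results
are
\[
F(j,k)-G(j,k)=H(j,k)=F(j+1,k)-G(j,k+1).
\]
Hence $F(j,k)-F(j+1,k)=G(j,k)-G(j,k+1)$. Let
$T_j=\sum_{k=0}^{M-j}F(j,k)$. For $0\leq j\leq M$, summing over
$0\leq k<M-j$ gives
\[
T_j-T_{j+1}=F(j,M-j)-G(j,M-j)=H(j,M-j).
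\]
Since $T_0=S(M)$, summing over $0\leq j<J$ proves \eqref{eq:main}.
\end{proof}

Let $\nu_d(f)$ denote the exponent of $\Phi_d(q)$ in a nonzero
rational function $f$. Let $\chi(A)$ be $1$ if the statement $A$
holds and $0$ otherwise.

\begin{lem}\label{lem-a}
Let $d>1$ be prime to $3$, and let $r\in\{1,\dots,d-1\}$ satisfy
$d\mid3r+1$. If $\bar k$ is the least nonnegative residue of $k$
modulo $d$, then
\[
\nu_d(u_k)=\chi(\bar k>r),\qquad
\nu_d(v_k)=\chi(\bar k\geq d-r)-\chi(\bar k\geq r).
\]
\end{lem}

\begin{proof}
For $\ell\neq0$ we have $\nu_d(1-q^\ell)=\chi(d\mid\ell)$. The
integer $d$ divides $3i+1$, $3i+2$, $3i+3$, $3i+4$ exactly when
$\bar\imath$ equals $r$, $d-1-r$, $d-1$, $r-1$, respectively. Among
$i=0,\dots,k-1$, a given residue $s$ occurs
$\lfloor k/d\rfloor+\chi(\bar k>s)$ times. Subtracting these counts
gives both formulas.
\end{proof}

For $n=1$, both sides in Theorem \ref{thm-a} equal $1$. From now on,
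$n>1$ is prime to $3$, and $m$ is the integer with
$3m+1\in\{n,2n\}$, as in the two theorems.

\begin{prop}\label{prop-b}
If $M\in\{m,n-1\}$, then every term of \eqref{eq:full} is divisible
by $[n]$.
\end{prop}

\begin{proof}
Fix a divisor $d>1$ of $n$, and use the notation of Lemma
\ref{lem-a}. We have $\bar M=r$ if $M=m$, and $\bar M=d-1$ if
$M=n-1$. Accordingly $d$ divides $3M+1$ or $3M+3$, so
$[3M+1]u_M=[3M+3]u_{M+1}$ is divisible by $\Phi_d(q)$.

Let $j+k=M$. Since $\nu_d(u_k)\geq0$ and $\nu_d(v_j)\geq-1$, the cube
in $H(j,k)$ has no pole at $\Phi_d(q)$. It is divisible by
$\Phi_d(q)$ unless $\nu_d(u_k)=0$ and $\nu_d(v_j)=-1$, that is, unless
\[
\bar k\leq r\leq\bar\jmath<d-r.
\]
In this case $\bar\jmath+\bar k<d$, so
$\bar\jmath+\bar k=\bar M\in\{r,d-1\}$. This forces
$(\bar\jmath,\bar k)=(r,0)$ or $(d-1-r,r)$. For both pairs $d$
divides $3j-3k+1$, and so $\Phi_d(q)$ divides the factor $[3j-3k+1]$
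of $H(j,k)$.
\end{proof}

The right-hand sides in both theorems are also divisible by $[n]$.
Indeed, for $d\mid n$ and $d>1$, neither $P_m=[3m+1]u_mv_m$ nor any
quotient $[n]/[\ell]$ with $\ell>0$ has a pole at $\Phi_d(q)$.
Moreover, Lemma \ref{lem-a} with $d=n$ and $r=m$ gives $\nu_n(u_k)=1$
for $m<k<n$, whence
\[
S(n-1)\equiv S(m)\pmod{\Phi_n(q)^6}.
\]
It therefore suffices to prove Theorem \ref{thm-a} modulo
$\Phi_n(q)^5$ for $M=m$, and Theorem \ref{thm-b} modulo $\Phi_n(q)^6$
for $M=n-1$. In both proofs we use the familiar relation
\begin{equation}\label{eq:pair}
[\ell-n][\ell+n]=[\ell]^2-q^{\ell-n}[n]^2
\end{equation}
and its consequence, valid for every integer $\ell$,
\begin{equation}\label{eq:shift}
(q^{\ell-n},q^{\ell+n};q^3)_k\equiv(q^\ell;q^3)_k^2
\pmod{\Phi_n(q)^2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-a}]
Here $n=3m+1$. For $0\leq k\leq m$, we have
\[
v_{m-k}=v_m\,q^{2k}\frac{(q^{-n};q^3)_k}{(q^{2-n};q^3)_k},\qquad
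q^{6k}[n-6k]=[n]\frac{1-q^{6k-n}}{1-q^{-n}}.
\]
So \eqref{eq:full} with $M=m$ becomes
\begin{equation}\label{eq:dual}
S(m)=[n]P_m^3\sum_{k=0}^{m}\frac{1-q^{6k-n}}{1-q^{-n}}\,
\frac{(q^{-n},q;q^3)_k^3}{(q^3,q^{2-n};q^3)_k^3}\,q^{3k}.
\end{equation}
For $1\leq k\leq m$, the product $(q^3,q^{2-n};q^3)_k$ is prime to
$\Phi_n(q)$, while $(q^{-n};q^3)_k^3/(1-q^{-n})$ is divisible by
$\Phi_n(q)^2$. By \eqref{eq:shift}, the sum in \eqref{eq:dual} is
therefore unchanged modulo $\Phi_n(q)^4$ if we replace $(q;q^3)_k^2$
by $(q^{1+n},q^{1-n};q^3)_k$ and $(q^{2-n};q^3)_k^2$ by
$(q^{2-2n},q^2;q^3)_k$. The term $k=0$ is not affected.

Jackson's summation \cite[Appendix (II.22)]{GR} states that, if
$a^2q^{m+1}=bcde$, then
\begin{align*}
&\sum_{k=0}^{m}\frac{1-aq^{2k}}{1-a}\,
\frac{(a,b,c,d,e,q^{-m};q)_k\,q^k}{(q,aq/b,aq/c,aq/d,aq/e,aq^{m+1};q)_k}\\
&\qquad=\frac{(aq,aq/bc,aq/bd,aq/cd;q)_m}{(aq/b,aq/c,aq/d,aq/bcd;q)_m}.
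\end{align*}
Replace $q$ by $q^3$, and take $a=b=c=q^{-n}$, $d=q$, $e=q^{1+n}$.
The left-hand side is then exactly the modified sum, which thus
equals
\[
\frac{(q^{3-n},q^{3+n};q^3)_m\,(q^2;q^3)_m^2}
{(q^3;q^3)_m^2\,(q^{2-n},q^{2+n};q^3)_m}
=\prod_{j=1}^{m}\frac{1-q^{3j-n}[n]^2/[3j]^2}{1-q^{3j-1-n}[n]^2/[3j-1]^2}
\]
by \eqref{eq:pair}. As $3j<n$, each of $[n]^2/[3j]^2$ and
$[n]^2/[3j-1]^2$ is divisible by $\Phi_n(q)^2$. Modulo $\Phi_n(q)^4$,
the product is consequently congruent to
\[
1+q^{-n}[n]^2\sum_{j=1}^{m}
\bigg(\frac{q^{3j-1}}{[3j-1]^2}-\frac{q^{3j}}{[3j]^2}\bigg).
\]
Here $q^{-n}$ may be replaced by $2-q^n$, the difference being
$q^{-n}(1-q^n)^2$. Multiplying by $[n]P_m^3$ gives the required
congruence modulo $\Phi_n(q)^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-b}]
Write $n=3h+2$, so that $m=2h+1$ and $n-1=m+h$. Taking $M=n-1$ and
$J=m$ in \eqref{eq:main}, we get
\[
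S(n-1)=\sum_{j=0}^{m-1}H(j,n-1-j)+\sum_{k=0}^{h}F(m,k).
\]
By Lemma \ref{lem-a}, for $0\leq k<n$,
\[
\nu_n(u_k)=\chi(k>m),\qquad \nu_n(v_k)=\chi(h<k<m).
\]
Now $H(j,n-1-j)$ contains the cube of $u_{n-1}[3n-2]\cdot
u_{n-1-j}v_j$. The first factor equals $[3n]u_n$ and is divisible by
$\Phi_n(q)$. So is $u_{n-1-j}$ when $j<h$, and so is $v_j$ when
$h<j<m$. Likewise, $F(m,k)$ contains the cube of $[2n]u_{m+k}$, which
is divisible by $\Phi_n(q)^2$ for $1\leq k\leq h$. No other factor
has a pole at $\Phi_n(q)$. Hence only two terms survive modulo
$\Phi_n(q)^6$:
\begin{equation}\label{eq:two}
S(n-1)\equiv F(m,0)+H(h,m)=[2n]P_m^3+q^{3m}[-n]\rho^3P_m^3,
\end{equation}
where
\[
\rho=\frac{[3n-2]u_{n-1}}{[2n]}\cdot\frac{v_h}{v_m}.
\]
Since $\nu_n(P_m)=1$, it remains to find $\rho$ modulo $\Phi_n(q)^2$.

Cutting the products where the exponents pass $n$ and $2n$, we have
\begin{align*}
\frac{[3n-2]u_{n-1}}{[2n]}
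&=\frac{(q;q^3)_{h+1}\,(q^{n+2},q^{2n+3};q^3)_h}
{(q^{n+1};q^3)_{h+1}\,(q^3,q^{2n+2};q^3)_h},\\[3pt]
\frac{v_h}{v_m}
&=\frac{(q^{n+2};q^3)_{h+1}}{(q^{n};q^3)_{h+1}}
=(1+q^n)\frac{(q^{n+2};q^3)_h}{(q^{n+3};q^3)_h}.
\end{align*}
Every $q$-shifted factorial in the next display is prime to
$\Phi_n(q)$. Applying \eqref{eq:shift} with $\ell=1$ to the first
fraction, with $\ell=n+2$ to the second, and with $\ell=n+3$ and
$\ell=3$ to the third, we obtain
\begin{align*}
\frac{\rho}{1+q^n}
&=\frac{(q;q^3)_{h+1}}{(q^{n+1};q^3)_{h+1}}\cdot
\frac{(q^{n+2};q^3)_h^2}{(q^{2n+2};q^3)_h}\cdot
\frac{(q^{2n+3};q^3)_h}{(q^3,q^{n+3};q^3)_h}\\[3pt]
&\equiv\frac{(q^{1-n};q^3)_{h+1}}{(q;q^3)_{h+1}}\cdot
\frac{(q^2;q^3)_h}{(q^{3-n};q^3)_h}\pmod{\Phi_n(q)^2}.
\end{align*}
In each of the last two fractions, the exponents in the numerator are
the negatives of those in the denominator. Their product is therefore
\[
\prod_{i=0}^{h}(-q^{-3i-1})\prod_{i=1}^{h}(-q^{3i-1})=-q^{-m},
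\]
and $\rho\equiv-q^{-m}(1+q^n)\pmod{\Phi_n(q)^2}$.

Substitute this into \eqref{eq:two} and use
$-[-n](1+q^n)=q^{-n}[2n]$. The result is
\[
S(n-1)\equiv[2n]P_m^3\big\{1+q^{-n}(1+q^n)^2\big\}\pmod{\Phi_n(q)^6}.
\]
The expression in braces equals $5+q^{-n}(1-q^n)^2$, and $[2n]P_m^3$
is divisible by $\Phi_n(q)^4$. This completes the proof.
\end{proof}

\end{document}
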